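\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\bB}{{\mathbf{B}}}
\newcommand{\bb}{{\mathbf{b}}}
\newcommand{\wW}{{\widetilde{W}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[On the endo-permutation module of a cyclic block]
{On the endo-permutation module of a block with cyclic defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiss and Lassueur proved that, for odd~$p$, the endo-permutation module attached
to a cyclic $p$-block is determined by the signs of a non-exceptional character
on a defect group. We give an elementary proof, which rests on counting fixed
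points in a permutation lattice. It also expresses the dimension of the module
by a closed formula in these signs.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of odd characteristic~$p$, and let
$\bB$ be a $p$-block of a finite group~$G$ whose defect group~$D$ is cyclic of
order $p^l>1$. Write $D_1$ for the subgroup of order~$p$ in~$D$, and $\bb$ for the
block of $N_G(D_1)$ in Brauer correspondence with~$\bB$. Linckelmann
\cite[Theorem~2.7]{Li96} described the source algebra of~$\bB$ in terms of the
embedded Brauer tree, a sign on each of its vertices, and the source
$W=W(\bB)$ of the simple $\bb$-modules, which is an endo-permutation $kD$-module.

Hiss and Lassueur \cite[Theorem~3.4]{HL24} showed that $W$ is visible in the
character table of~$G$. On $D\setminus\{1\}$, a non-exceptional
character~$\chi$ of~$\bB$ has, up to one overall sign, the same signs as the
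character~$\rho_W$ of the lift of~$W$ of determinant one, and these signs
determine~$W$. This is a main tool in their classification of the
modules~$W(\bB)$ for quasisimple groups \cite{HL25,HL26a,HL26b}.

Their proof, the only one known to us, first computes the signs of $\rho_W$ by
induction along Dade's classification of the endo-permutation $kD$-modules. It
then obtains the result for $C_G(D_1)$ from the generalized decomposition
numbers of nilpotent blocks, for $N_G(D_1)$ by Clifford theory, and for~$G$ from
the Green correspondents of the hooks studied in~\cite{HL21}. The earlier
computation of trivial source characters by Koshitani and Lassueur \cite{KL21}
follows a similar route, with a Rickard complex in the last step.

We prove the theorem without these tools, in three steps.

{\rm (a)} The lift of~$W$ is a polynomial ring modulo a product of distinct
cyclotomic polynomials. Each sign of~$\rho_W$ tells whether one particular
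factor occurs.

{\rm (b)} For a non-exceptional character~$\psi$ of~$\bb$, the product
$\psi\rho_W$ is a permutation character of~$D$ with a fixed point. It is
therefore positive.

{\rm (c)} The characters $\chi$ and $\psi$ are proportional on
$D\setminus\{1\}$.

Step~(b) is the main point, as it compares the signs without computing either
character. Step~(a) gives in addition a formula for $\dim_k W$; see
Theorem~\ref{thm:main}. From the theory of cyclic blocks we take only the Brauer
trees of~$\bB$ and~$\bb$ and the facts that give the theorem its meaning: which
characters are non-exceptional, and the defining properties of~$W$ and its lift.
These are stated in Section~\ref{sec:prelim}.

The techniques have well-known origins. In~(b) we lift a direct summand by
lifting endomorphisms. This is Scott's argument for permutation modules; for
endo-$p$-permutation modules see Urfer \cite{Ur07} and Lassueur and Th\'evenaz
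\cite{LT18}. The positivity in~(b) is an analogue of the familiar one for trivial
source characters \cite[Lemma~II.12.6]{La83}. Statement~(c) is not new, and
appears in a sharper form in the proof in~\cite{HL24}. We prove it directly by
the Brauer--Suzuki method of inducing from a trivial intersection set, which also
underlies \cite{Da66}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{General notation}\label{ssec:general}
The prime $p$ is always odd. We fix a complete discrete valuation ring~$\cO$ with
residue field~$k$, whose field of fractions has characteristic zero and splits
every subgroup of~$G$. A bar denotes reduction to~$k$. The ring~$\cO$ is free of
finite rank over the ring $R\subseteq\cO$ of Witt vectors of~$k$, a complete
discrete valuation ring with $R/pR=k$; see \cite[II, \S5]{Se79}.

Let $h$ be the exponent of~$G$. As $p$ is odd, the automorphisms of the $h$th
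cyclotomic field which fix the roots of unity of order prime to~$p$ form a cyclic
group. We choose a generator~$\tau$, so that a character is \emph{$p$-rational}
precisely when it is fixed by~$\tau$. The cyclotomic polynomials $\Phi_{p^j}$ are
irreducible over~$R$ by Eisenstein's criterion. Hence the character of a lattice
defined over~$R$ is $p$-rational.

If $\theta$ is a character and $\beta$ is a block of a subgroup, $\theta_\beta$
denotes the part of the restriction of~$\theta$ which lies in~$\beta$. We use two
standard facts on a character~$\theta$ lying in a block~$A$ of a finite group~$H$;
see \cite[Chapter~5]{Na98}. First, $\theta(y)=0$ unless the $p$-part of~$y$ is
conjugate to an element of a defect group of~$A$. Secondly, if $u$ is a
$p$-element and $\gamma$ is a block of $C_H(u)$, then $\theta_\gamma(u)=0$ unless
$\gamma^H=A$. This is Brauer's second main theorem.

\subsection{Endo-permutation modules}\label{ssec:endo}
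Let $D=\langle x\rangle$ have order $p^l>1$. For $0\le i\le l$ let $D_i$ be its
subgroup of order~$p^i$, and for $i\ge1$ let $u_i$ be any generator of~$D_i$.
Transitive permutation modules for~$D$ are indecomposable, over~$k$ and
over~$\cO$. By the Krull--Schmidt theorem, a direct summand of a permutation
module is therefore isomorphic to the span of some of its orbits.

The indecomposable $kD$-modules are the $k[X]/(X-1)^n$ with $1\le n\le p^l$,
where $x$ acts as~$X$. In particular, they are determined by their dimensions. If
$p\mid n$, the module is induced from~$D_{l-1}$. Thus an indecomposable module
with vertex~$D$ has dimension prime to~$p$.

A $kD$-module or $\cO D$-lattice~$L$ is \emph{endo-permutation} if
$L^*\otimes L$ has a basis permuted by~$D$. An indecomposable endo-permutation
$kD$-module~$W$ with vertex~$D$ has, up to isomorphism, exactly one
endo-permutation lift~$\wW$ to~$\cO$ on which $D$ acts with determinant one; see
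\cite[\S28, \S52]{Th95} and \cite{LT19}. As in~\cite{HL24}, we write $\rho_W$ for
the character of~$\wW$ and put $\omega_W(u):=\sgn\rho_W(u)$ for $u\in D$.
Lemma~\ref{lem:lattice} will show again that $\rho_W(u)$ is a non-zero integer.

\subsection{Blocks with cyclic defect groups}\label{ssec:cyclic}
Let $\bB$ be a block of~$kG$ with defect group~$D$. Put $N:=N_G(D_1)$, and let
$\bb$ be the Brauer correspondent of~$\bB$ in~$N$. No other block of~$N$ induces
to~$\bB$. Indeed, a defect group of such a block contains~$D_1$ and is cyclic, so
its normalizer lies in~$N$ and Brauer's first main theorem applies.

Let $e$ be the number of simple $\bB$-modules and put $m:=(p^l-1)/e$. We recall
the following; see \cite{Da66}, \cite[\S68]{Do72} and \cite[Chapter~11]{Li18}.

\smallskip
{\rm (C1)} The set $\Irr(\bB)$ has $e+m$ elements. If $m>1$, then $m$ of them are
\emph{exceptional}, and these agree on $p$-regular elements. If $m=1$, we call
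none exceptional. The vertices of the Brauer tree are the non-exceptional
characters and, if $m>1$, the sum of the exceptional ones. The edges are the $e$
irreducible Brauer characters, and the projective indecomposable character of an
edge is the sum of its two ends.

{\rm (C2)} If $e=1$, the non-exceptional character is the only $p$-rational
element of $\Irr(\bB)$. (This is how it is told apart from the others; compare
\cite[Subsection~2.3]{HL25}.)

{\rm (C3)} The block~$\bb$ has the same $e$ and~$m$. Its tree is a star, whose
center is the exceptional vertex if $m>1$.

{\rm (C4)} The simple $\bb$-modules have vertex~$D$ and a common source~$W(\bB)$.
This is an endo-permutation module, and $D_1$ acts trivially on it
\cite[Theorem~11.1.5]{Li18}.
\smallskip

Of course, (C1) and (C2) apply to~$\bb$ as well. We note two consequences
of~(C1). Since projective characters vanish on $p$-singular elements, any two
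vertices agree on these elements up to a sign depending only on the two vertices.
Moreover, the restriction of an irreducible character to the $p$-regular elements
is the sum of the edges at its vertex. If $e>1$, distinct vertices have distinct
sets of edges, so no other irreducible character of~$G$ has the same restriction
as a given non-exceptional one.

\section{Reading $W(\bB)$ from the character table}

Throughout this section, $W:=W(\bB)$ and $n:=\dim_k W$.

\subsection{The lift of $W$}

\begin{lem}\label{lem:lattice}
{\rm (a)} Twisting $\wW$ by an automorphism of~$D$ does not change its
isomorphism class. Moreover, $\wW\cong\cO[X]/(f)$, where
$f=\prod_{j\in J}\Phi_{p^j}$ for some $J\subseteq\{0,\ldots,l\}$.

{\rm (b)} The values of $\rho_W$ are non-zero integers, and
\[
n=\frac{1+\omega_W(u_l)}{2}
+(p-1)\sum_{\substack{1\le i\le l\\ \omega_W(u_i)=-1}}p^{\,l-i}.
\]

{\rm (c)} We have $\omega_W(u_1)=+1$.
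\end{lem}

\begin{proof}
(a) A twist of~$\wW$ is an endo-permutation lattice of determinant one, whose
reduction is indecomposable of dimension~$n$. By uniqueness, it is isomorphic
to~$\wW$. By Nakayama's lemma, $\wW$ has a basis $v,xv,\ldots,x^{n-1}v$. Hence
$\wW\cong\cO[X]/(f)$, where $f$ is the characteristic polynomial of~$x$, and $f$
divides $X^{p^l}-1$. By the first assertion, the set of roots of~$f$ is stable
under $\zeta\mapsto\zeta^a$ whenever $p\nmid a$. So $f$ has the stated form.

(b) By (a), the values of $\rho_W$ are integers. They are congruent to~$n$
modulo~$p$, hence non-zero. Fix~$i$ and put $s:=p^{l-i}$. The trace of~$u_i$
on~$\wW$ is the sum of the $s$th powers of the roots of~$f$. The roots of
$\Phi_{p^j}$ contribute $\deg\Phi_{p^j}$ if $j\le l-i$, they contribute $-s$ if
$j=l-i+1$, and they contribute~$0$ otherwise. Thus
\[
\rho_W(u_i)=
\begin{cases}
r-s&\text{if } l-i+1\in J,\\
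r&\text{if } l-i+1\notin J,
\end{cases}
\qquad\text{where }\ r:=\sum_{j\in J,\ j\le l-i}\deg\Phi_{p^j}.
\]
As $0\le r\le s$ and $\rho_W(u_i)\ne0$, we have $l-i+1\in J$ if and only if
$\omega_W(u_i)=-1$. For $i=l$ we have $s=1$, and $r$ is $1$ or~$0$ according as
$0\in J$ or not. So $0\in J$ if and only if $\omega_W(u_l)=+1$. The formula now
follows from $n=\deg f$.

(c) As $W$ is an indecomposable $k[D/D_1]$-module, $n\le p^{l-1}<(p-1)p^{l-1}$.
So the term $i=1$ is absent from the sum in~(b).
\end{proof}

\subsection{Counting fixed points}

\begin{lem}\label{lem:positive}
There is a non-exceptional $\psi\in\Irr(\bb)$ such that $\psi(u)\rho_W(u)$ is a
positive integer for all $u\in D$.
\end{lem}

\begin{proof}
Put $Y:=\Ind_D^N(\wW)$. Let $g\in N$ and $Q:=D\cap{}^gD$. As $D$ is cyclic,
conjugation by~$g$ induces an automorphism of~$Q$, and this extends to~$D$. By
Lemma~\ref{lem:lattice}(a), the restrictions of ${}^g\wW$ and $\wW$ to~$Q$ are
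therefore isomorphic. Mackey's formula gives
\begin{equation}\label{eq:mackey}
\wW^*\otimes\Res^N_D(Y)\;\cong\;
\bigoplus_{g\in[D\backslash N/D]}
\Ind_{D\cap{}^gD}^D\Res^D_{D\cap{}^gD}\bigl(\wW^*\otimes\wW\bigr),
\end{equation}
which is a permutation lattice. We use this twice.

First, $\End_{\cO N}(Y)\cong\Hom_{\cO D}(\wW,Y)$ is the set of $D$-fixed points
of~\eqref{eq:mackey}, and likewise over~$k$. In both cases the orbit sums form a
basis, so $\End_{\cO N}(Y)\to\End_{kN}(\overline{Y})$ is surjective. By
Lemma~\ref{lem:lattice}(a) we have $Y=\cO\otimes_RY_0$ with
$Y_0:=\Ind_D^N(R[X]/(f))$. Since $\End_{\cO N}(Y)=\cO\otimes_R\End_{RN}(Y_0)$ and
$R$ has residue field~$k$, already $\End_{RN}(Y_0)$ maps onto
$\End_{kN}(\overline{Y})$.

Let $S$ be a simple $\bb$-module. It is a direct summand of
$\overline{Y}=\Ind_D^N(W)$ by~(C4). Lifting an idempotent to $\End_{RN}(Y_0)$, we
obtain a direct summand~$V$ of~$Y$ which is defined over~$R$ and has
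$\overline{V}\cong S$. Its character~$\psi$ is irreducible, lies in~$\bb$ and is
$p$-rational. If $e=1$, then $\psi$ is non-exceptional by~(C2). If $e>1$, then
$\psi$ is a leaf of the star, hence non-exceptional by~(C3).

Secondly, $\wW^*\otimes\Res^N_D(V)$ is a direct summand of~\eqref{eq:mackey}, and
so has a basis~$\Gamma$ permuted by~$D$. As $\rho_W$ is real,
$\psi(u)\rho_W(u)$ is the number of fixed points of~$u$ on~$\Gamma$. Now $W$ is a
source of~$S$, so $W^*\otimes W$ is a direct summand of
$W^*\otimes\Res^N_D(S)\cong k\Gamma$. Its dimension~$n^2$ is prime to~$p$. Hence
some $D$-orbit on~$\Gamma$ has length prime to~$p$, and is thus a point fixed by
every $u\in D$.
\end{proof}

\subsection{Passing from $N$ to $G$}

\begin{lem}\label{lem:proportional}
Let $\chi\in\Irr(\bB)$ and $\psi\in\Irr(\bb)$ be non-exceptional. Then there is
an integer $c\neq0$ with $\chi(u)=c\,\psi(u)$ for all $u\in D\setminus\{1\}$.
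\end{lem}

\begin{proof}
Let $Z:=\{y\in N\mid D_1\le\langle y\rangle\}$. If $y$ and ${}^gy$ both lie
in~$Z$ for some $g\in G$, then $g\in N$. So a class function of~$N$ supported
on~$Z$ agrees on~$Z$ with the induced class function of~$G$. By Frobenius
reciprocity, $\Ind_N^G$ preserves inner products of such functions.

We claim that all exceptional characters of~$\bb$ have the same multiplicity in
$\Res^G_N(\chi)$. Suppose that $\psi_1$ has a larger multiplicity than~$\psi_2$,
and put $\delta:=\psi_1-\psi_2$. If $\delta(y)\ne0$, the $p$-part of~$y$ is
non-trivial and $N$-conjugate to an element of~$D$, so $y\in Z$. Hence
$\Ind_N^G(\delta)$ has norm~$2$. It vanishes on $p$-regular elements and has
positive inner product with~$\chi$. Therefore
\[
\Ind_N^G(\delta)=\chi-\chi'
\]
for an irreducible character $\chi'\ne\chi$ which agrees with~$\chi$ on
$p$-regular elements. For $e>1$ this was excluded in Subsection~\ref{ssec:cyclic}.
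For $e=1$, the automorphism~$\tau$ fixes~$\chi$ and moves both $\psi_1$
and~$\psi_2$, by~(C2). As $\delta^\tau$ is also supported on~$Z$, we get the
contradiction
\[
1\le\langle\chi-\chi',\,\chi-\chi'^{\tau}\rangle
=\langle\psi_1-\psi_2,\,\psi_1^\tau-\psi_2^\tau\rangle\le0.
\]

By the claim, $\chi_\bb$ is an integral combination of the vertices of the tree
of~$\bb$. So there is an integer~$c$ with $\chi_\bb=c\,\psi$ on $p$-singular
elements. Let $u\in D\setminus\{1\}$, so that $C_G(u)=C_N(u)$. For a
block~$\beta$ of~$N$, the second main theorem in~$N$ gives
$\chi_\beta(u)=\sum_\gamma\chi_\gamma(u)$, where $\gamma$ runs over the blocks
of~$C_G(u)$ with $\gamma^N=\beta$. If $\beta\ne\bb$, then
$\gamma^G=\beta^G\ne\bB$, and every term vanishes by the second main theorem
in~$G$. Hence $\chi(u)=\chi_\bb(u)=c\,\psi(u)$.

If $c$ were zero, $\chi$ would vanish on all non-trivial $p$-elements of~$G$.
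Then $|G|_p$ would divide~$\chi(1)$, and $\bB$ would have defect zero.
\end{proof}

\subsection{The theorem}
We can now prove \cite[Theorem~3.4]{HL24}, with its last assertion made explicit.

\begin{thm}\label{thm:main}
Let $p$ be odd, let $\bB$ be a block of~$kG$ with cyclic defect group~$D$ of
order $p^l>1$, and put $W:=W(\bB)$. Let $\chi\in\Irr(\bB)$ be non-exceptional,
and let $u_i\in D_i\setminus D_{i-1}$ for $1\le i\le l$. Then each $\chi(u_i)$ is
a non-zero integer. With $\varepsilon_i:=\sgn\bigl(\chi(u_1)\chi(u_i)\bigr)$, the
following hold.

{\rm (a)} We have $\omega_W(u_i)=\varepsilon_i$ for $1\le i\le l$. That is,
$\chi(u_i)$ has sign $\omega_W(u_i)$ if $\chi(u_1)>0$, and sign $-\omega_W(u_i)$
if $\chi(u_1)<0$.

{\rm (b)} The values $\chi(u_1),\ldots,\chi(u_l)$ determine~$W$ up to
isomorphism: it is the indecomposable $kD$-module of dimension
\[
\frac{1+\varepsilon_l}{2}
+(p-1)\sum_{\substack{1\le i\le l\\ \varepsilon_i=-1}}p^{\,l-i}.
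\]
\end{thm}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:positive} and $c$ from
Lemma~\ref{lem:proportional}. Then
\[
\chi(u_i)\rho_W(u_i)=c\,\psi(u_i)\rho_W(u_i)
\]
is a non-zero integer of the same sign as~$c$. So the algebraic integer
$\chi(u_i)$ is rational and non-zero, and $\sgn\chi(u_i)=\sgn(c)\,\omega_W(u_i)$.
For $i=1$, Lemma~\ref{lem:lattice}(c) gives $\sgn(c)=\sgn\chi(u_1)$. This
proves~(a), and (b) follows from Lemma~\ref{lem:lattice}(b).
\end{proof}

The triviality criterion of \cite[Corollary~3.5]{HL24} follows at once.

\begin{cor}
In the situation of Theorem~{\rm\ref{thm:main}}, we have $W(\bB)\cong k$ if and
only if $\chi(u_1),\ldots,\chi(u_l)$ all have the same sign.
\end{cor}

\begin{proof}
As $p-1\geq2$, the dimension in Theorem~\ref{thm:main}(b) equals~$1$ exactly
when no $\varepsilon_i$ equals~$-1$.
\end{proof}

\end{document}
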